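# Degrees of Freedom of Wireless Interference Networks with Cached Interference

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider a Gaussian interference network whose $K_t$ transmitters and $K_r$ receivers cache $M_t$ and $M_r$ files, respectively, from a library of $N$ files. Hachem, Niesen, and Diggavi determined its degrees of freedom (DoF) within a factor of $13.5$ whenever $K_tM_t\ge N$. We reduce this factor to $2$ when $N\ge K_r$ and to $17/8$ in general, with no restriction on placement or delivery. The factor $2$ is the smallest possible for an approximation that, like theirs, does not depend on $M_t$. We also find the DoF exactly for every $M_r\ge N/K_t$: it equals the single-user value $1/(1-M_r/N)$, for any number of receivers. These results rest on a stronger converse and on a new placement, in which a receiver stores the aligned interference that a file would create instead of pieces of the file.

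## I. Introduction

Popular content can be stored near its consumers long before it is requested. In a wireless network this does more than shorten downloads, since a node that knows part of the library can also predict part of the interference. The information-theoretic study of this effect began with caches at the receivers of a broadcast link [2] and at the transmitters of an interference channel [3]. Hachem, Niesen, and Diggavi [1] placed caches at both ends and approximated the degrees of freedom (DoF) within a factor of $13.5$.

Our main result (Theorem 1, Section III) lowers this factor to $2$ when there are at least as many files as receivers, and to $17/8$ otherwise. It holds over the whole parameter range of [1] and against all caching and delivery strategies. We draw three conclusions about the design of such networks.

1. A receiver that can store a fraction $1/K_t$ of the library can be served as fast as if it were alone, however many other receivers there are.
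2. For $N\ge K_r$, transmitter memory beyond the minimum $N/K_t$ is worth at most a factor of $2$, and this value is approached.
3. If the receivers do not code across files, then our scheme is asymptotically optimal at every positive cache fraction as the number of receivers grows.

The scheme starts from a simple observation. Interference alignment compresses the $K_t$ pieces of a file, one from each transmitter, into a single combination at each unintended receiver. This combination is $K_t$ times smaller than the file, and it is all that the receiver needs for cancellation. We arrange the alignment so that the combination depends neither on the channel realization nor on who requests the file. It can then be computed in advance and cached.

### Related Work

To our knowledge, $13.5$ is the best constant previously proved for the unrestricted problem. Xu, Tao, and Liu [4] obtain $12$ for $N\ge K_r$ when coding across files is prohibited, and $2$ if in addition $K_t\ge K_r$. They show that the single-user DoF is achievable when $K_rM_r/N+K_tM_t/N\ge K_r$. When $K_r\gg K_t$, this requires each receiver to store almost the entire library. Further schemes with uncoded placement appear in [5], [6]; the factor-$2$ converse of [5] covers only one-shot linear schemes. Networks without receiver caches are treated in [3], [7]–[9], where a factor of $2$ is known [8].

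For the broadcast link, which corresponds to $K_t=1$, Yu, Maddah-Ali, and Avestimehr [10] proved a factor of $2.00884$. Our converse builds on theirs. The successive decoding of files (see also [11]), the use of Han's inequality, the reduction to corner points, and the family of demands in Appendix C all come from [10]. The reconstruction of all channel outputs from a few of them is due to Sengupta, Tandon, and Simeone [7]. Our addition is to treat $K_t$ receivers separately and have them request the same file before the successive decoding starts.

Our scheme uses the monomial beamforming of Cadambe and Jafar [12] and the subset structure of [2]. It was also inspired by blind interference alignment [13], where an extra time slot is spent measuring the aligned interference, and by the regenerating codes of [14]. We are not aware of earlier work that places the aligned interference in the caches.

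### Organization

Section II gives the model and Section III the main results. Section IV describes the scheme, and Section V analyzes its physical layer. Section VI proves the converse. Section VII applies the same idea to the transmitter caches, and Section VIII lists open problems. The remaining proofs are in the appendices.

## II. Problem Setting

We use the model of [1]. The library $W=(W_1,\dots,W_N)$ consists of independent uniform files of $F$ bits. During *placement*, transmitter $j$ stores $U_j$ and receiver $i$ stores $Q_i$. These are arbitrary functions of $W$, of at most $M_tF$ and $M_rF$ bits. As in [1], we assume $M_t\ge N/K_t$.

During *delivery*, receiver $i$ requests $W_{u_i}$ and the demands become known to all nodes. Transmitter $j$ maps its cache to a codeword of length $T$ and average power at most $\mathsf{SNR}$. Receiver $i$ decodes from $Q_i$ and
$$
y_i(\tau)=\sum_{j=1}^{K_t}h_{ij}(\tau)x_j(\tau)+z_i(\tau),\qquad \tau=1,\dots,T .
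$$
The noise is iid standard Gaussian. The real coefficients $h_{ij}(\tau)$ are iid with a continuous distribution, and $\mathbb E\log(1+h_{ij}^2)<\infty$, so that a single link has finite capacity. They are known to all nodes during delivery and to none during placement. We write $H(\tau)$ for the channel matrix and $h_i(\tau)$ for its $i$-th row.

Let $R^\star(\mathsf{SNR})$ be the supremum of the rates $F/T$ at which the error probability can be made to vanish, for all demands, as $T\to\infty$. Then
$$
\mathrm{DoF}=\lim_{\mathsf{SNR}\to\infty}\frac{R^\star(\mathsf{SNR})}{\frac12\log\mathsf{SNR}} .
$$
Our lower bounds hold for the limit inferior and our upper bounds for the limit superior. We put $\mu=M_r/N$ and exclude the trivial case $\mu=1$. In proofs we abbreviate $L=K_t$, $K=K_r$, and $[k]=\{1,\dots,k\}$.

**Example 1.** Our running example has $K_t=2$, $K_r=4$, $N=4$, and $M_t=M_r=2$.

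## III. Main Results

We define $d=d(N,K_t,K_r,M_r)$ by letting $1/d$ be the lower convex envelope, as a function of $\mu\in[0,1]$, of the points
$$
\left(\frac{\kappa}{K_r},\ \frac{K_t-1+\min\{\frac{K_r}{\kappa+1},N\}}{K_t}\Bigl(1-\frac{\kappa}{K_r}\Bigr)\right),\qquad \kappa=0,1,\dots,K_r, \tag{1}
$$
and
$$
\left(\mu,\ \frac{1-\mu}{K_t\,\mu}\right),\qquad 0<\mu\le\frac1{K_t}. \tag{2}
$$
By [1, Theorem 1], each point in (1) is an achievable pair $(\mu,1/\mathrm{DoF})$ whenever $M_t\ge N/K_t$. The points in (2) are new.

**Theorem 1.** *For all $N$, $K_t$, $K_r$, $M_t\ge N/K_t$, and $M_r<N$,*
$$
d\le \mathrm{DoF}\le c\cdot d,\qquad c=\begin{cases}2,& N\ge K_r,\\ 17/8,& N<K_r.\end{cases}
$$
*If $M_r\ge N/K_t$, then $\mathrm{DoF}=d=1/(1-M_r/N)$.*

In Example 1, the scheme of [1] achieves $12/7$, and Theorem 1 shows that the DoF is exactly $2$. We next examine the role of each parameter.

#### 1) Transmitter memory

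The function $d$ does not involve $M_t$. No approximation with this property can have a constant below $2$, as the following result shows. It is proved in Section VII.

**Proposition 1.** *Let $K_t=K_r=L\ge2$, $N=L^2$, and $M_r=0$. Then $\mathrm{DoF}=1$ for $M_t=N$, while $\mathrm{DoF}\le\frac{L+1}{2L}$ for $M_t=N/K_t$.*

#### 2) Receiver memory

At $\mu=1/K_t$, the DoF achieved in [1] is smaller than the optimum by a factor that tends to $2-1/K_t$ as $N\ge K_r\to\infty$. Beyond this memory, interference costs nothing and only the local caching gain $1/(1-\mu)$ continues to grow.

#### 3) Number of receivers

Call a placement *per-file* if each $Q_i$ consists of $N$ parts, the $p$-th of which is an arbitrary function of $W_p$ alone. The transmitter caches remain unrestricted. Our scheme is per-file, and so are all schemes in the model of [4].

**Theorem 2.** *For $N\ge K_r$, the optimal DoF under per-file placement satisfies*
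$$
\frac{\min\{1,K_t\mu\}}{1-\mu}\le \mathrm{DoF}_{\mathrm{pf}}\le\frac{\min\{1,K_t(\mu+1/K_r)\}}{1-\mu}.
$$

For $\mu>0$, the ratio of the two sides is at most $1+1/(K_r\mu)$, which tends to one with the number of receivers. The proof is in Appendix C.

## IV. Caching Architecture

The scheme has a physical layer and a network layer. Their interface consists of packets, which the transmitters send, and footprints of packets, which the receivers cache.

### A. Physical Layer

Let $\xi=(\xi_{ij})$ be a $K\times L$ matrix of indeterminates, and fix positive integers $n$ and $q$. A *packet* is a tuple $P=(P_1,\dots,P_L)$ of polynomials in $\xi$, of degree less than $n$ in each variable, with coefficients in $\{0,\dots,q-1\}$. Each $P_j$ has $m=n^{KL}$ coefficients. The *footprint* of $P$ at receiver $i$ is the polynomial
$$
\Phi_i(P)=\sum_{j=1}^{L}\xi_{ij}P_j .
$$
It has at most $(1+1/n)^Lm$ coefficients, each a nonnegative integer less than $Lq$. For large $n$ and $q$, a footprint is therefore about $L$ times smaller than its packet. In Example 1, a typical coefficient of a footprint is the sum of one symbol from each of the two transmitters.

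**Lemma 1.** *Fix $n$ and $\varepsilon\in(0,1/3)$, and let $q=\lfloor\mathsf{SNR}^{(1-\varepsilon)/2}\rfloor$. Suppose that each receiver $k$ in a set $\mathcal S$ wants a packet $P^k$, that transmitter $j$ knows $P^k_j$ for all $k\in\mathcal S$, and that each $i\in\mathcal S$ knows $\Phi_i(P^k)$ for all $k\in\mathcal S\setminus\{i\}$.*

*(a) The packets can be delivered in a block of $Lm$ slots.*

*(b) If each $i\in\mathcal S$ also knows $\Phi_i(P^i)$, then $(L-1)m$ slots suffice.*

*In both cases, decoding is correct outside an event that depends only on the channel and noise in the block, and whose probability tends to zero as $\mathsf{SNR}\to\infty$.*

The proof is given in Section V. Note that the block length does not depend on $|\mathcal S|$.

### B. Network Layer

**Lemma 2.** *For $0<\mu\le1/L$, a per-file placement with $M_t=N/L$ achieves $1/\mathrm{DoF}\le(1-\mu)/(L\mu)$.*

*Proof.* Add virtual receivers, whose requests are ignored, to bring the total to $K'\ge K$. Let $t=\lceil\mu LK'\rceil-1$, with $K'$ large enough that $t\ge1$.

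*Placement.* Split each file $W_p$ into equal subfiles $W_{p,\mathcal T}$, indexed by the $t$-subsets $\mathcal T$ of $[K']$. Split each subfile into $L$ equal pieces, and store the $j$-th piece at transmitter $j$.

Encode each piece as a string of $B$ polynomials, using a code over an alphabet of size $q^m$ that corrects $\varepsilon B$ errors. By the Gilbert–Varshamov bound, there is such a code with at least $2^{-B}q^{(1-2\varepsilon)mB}$ codewords. Each subfile thus becomes a string of $B$ packets, and for large $\mathsf{SNR}$ we may take, up to rounding,
$$
F=(1-3\varepsilon)\,BLm\binom{K'}{t}\log q .
$$

Receiver $i$ stores its footprints of all packets of the subfiles $W_{p,\mathcal T}$ with $i\in\mathcal T$. As a fraction of $NF$, they occupy at most
$$
\frac{t}{K'L}\cdot\frac{(1+1/n)^L\log(Lq)}{(1-3\varepsilon)\log q}.
$$
Since $t/(K'L)<\mu$, this is at most $\mu$ for large $n$, small $\varepsilon$, and large $\mathsf{SNR}$.

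*Delivery.* There are two stages.

1. For each $\mathcal S\subseteq[K']$ of size $t+1$, send $W_{u_i,\mathcal S\setminus\{i\}}$ to every real receiver $i\in\mathcal S$, using Lemma 1(a) $B$ times.
2. For each $\mathcal S\subseteq[K']$ of size $t$, send $W_{u_i,\mathcal S}$ to every real receiver $i\in\mathcal S$, using Lemma 1(b) $B$ times.

The placement provides the required footprints, and each receiver is sent every subfile of its request. The error events of different blocks are independent, and each has probability below $\varepsilon$ for large $\mathsf{SNR}$. The outer code therefore succeeds with probability tending to one as $B\to\infty$.

The number of slots is at most $Bm\bigl[L\binom{K'}{t+1}+(L-1)\binom{K'}{t}\bigr]$. Letting $\mathsf{SNR}\to\infty$ and then $\varepsilon\to0$ gives
$$
\frac1{\mathrm{DoF}}\le\frac{K'-t}{t+1}+\frac{L-1}{L}=\frac{K'+1}{t+1}-\frac1L .
$$
As $K'\to\infty$, the right side tends to $1/(L\mu)-1/L$. ∎

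### C. Achievable End-to-End DoF

Lemma 2 achieves the points (2), and [1] achieves the points (1). Time and memory sharing then give $\mathrm{DoF}\ge d$. In particular, sharing between $(1/L,1-1/L)$ and $(1,0)$ gives
$$
1/d\le1-\mu\qquad\text{for }\mu\ge1/L . \tag{3}
$$

## V. Aligning Interference with the Caches

To send a packet, the transmitters evaluate its polynomials at the current channel matrix. The channel then computes the footprint at every receiver. At the intended receiver this must be prevented, so its row of the matrix is replaced by an unrelated vector.

We use a standard fact. Suppose that $f_1,\dots,f_r$ are linearly independent real polynomials, and that $v_1,\dots,v_r$ are random points all of whose coordinates are independent and continuously distributed. Then the matrix $[f_a(v_\tau)]$ is almost surely invertible. Indeed, linear independence makes its determinant a nonzero polynomial in the coordinates.

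*Proof of Lemma 1.* For each slot $\tau$ and each $k\in\mathcal S$, draw an independent standard Gaussian vector $b_k(\tau)\in\mathbb R^L$, known to all nodes. Let $H^k(\tau)$ be $H(\tau)$ with row $k$ replaced by $b_k(\tau)$. Omitting the argument $\tau$, transmitter $j$ sends
$$
x_j=\frac{\gamma\sqrt{\mathsf{SNR}}}{q}\sum_{k\in\mathcal S}P^k_j(H^k).
$$
Here $1/\gamma$ is the sum, over $k\in\mathcal S$, of the absolute values of all $m$ monomials at $H^k$. The factor $\gamma$ is common to all transmitters and ensures $|x_j|\le\sqrt{\mathsf{SNR}}$.

*Alignment.* For $k\ne i$, row $i$ of $H^k$ is $h_i$. Hence
$$
\sum_{j=1}^L h_{ij}P^k_j(H^k)=\Phi_i(P^k)(H^k).
$$
Receiver $i$ can compute the right side and subtract it. After rescaling, it is left with a noisy observation of
$$
g_i=\sum_{j=1}^L h_{ij}P^i_j(H^i).
$$

*Decodability.* The variables $h_{i1},\dots,h_{iL}$ do not occur in $H^i$. The $Lm$ coefficients of $P^i$ therefore multiply distinct monomials in the entries of $H$ and $b_i$. By the fact above, $Lm$ slots give an almost surely invertible linear system. This is case (a).

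In case (b), receiver $i$ forms a noisy version of
$$
b_{iL}\,g_i-h_{iL}\,\Phi_i(P^i)(H^i)=\sum_{j<L}(b_{iL}h_{ij}-h_{iL}b_{ij})\,P^i_j(H^i).
$$
For $j<L$, the coefficient of the variable $h_{ij}$ on the right is $b_{iL}P^i_j(H^i)$. The right side is thus the zero polynomial only if $P^i_1=\dots=P^i_{L-1}=0$. It follows that the $(L-1)m$ unknown coefficients multiply linearly independent polynomials, and $(L-1)m$ slots give an almost surely invertible system. Once these coefficients are known, the footprint $\Phi_i(P^i)$ determines $P^i_L$.

*Noise.* By Fubini's theorem, we can fix the vectors $b_k(\tau)$ so that all these systems are invertible for almost every channel. Inverting a system yields the integer coefficients plus an error. The error equals $q/\sqrt{\mathsf{SNR}}$ times a random vector that depends only on the channel and the noise. Since $q/\sqrt{\mathsf{SNR}}\to0$, rounding succeeds with probability tending to one. ∎

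## VI. Near-Optimality of the Architecture

We first fix some conventions. Consider codes whose rates approach $R^\star(\mathsf{SNR})$, and let $D=T\cdot\frac12\log\mathsf{SNR}/F$, so that $D$ approaches $1/\mathrm{DoF}$. All information quantities are conditioned on the channel and divided by $F$. The symbol $\lesssim$ denotes an inequality up to a term that vanishes as $T\to\infty$ and then $\mathsf{SNR}\to\infty$. We write $y_i$ for the entire output of receiver $i$.

If $V$ and $V'$ are functions of $W$, then for any collection $Y$ of outputs,
$$
I(W;Y\mid V)=I(V';Y\mid V)+I(W;Y\mid V,V'). \tag{4}
$$
In particular, conditioning on a further function of $W$ cannot increase $I(W;Y\mid V)$. Since distinct outputs are independent given $W$, we also have that $I(W;Y\mid V)$ is subadditive in $Y$.

The next lemma contains all that we need about the channel. It follows [7] and is proved in Appendix A. By symmetry, it holds for any ordering of the receivers.

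**Lemma 3.** *For every demand vector, receiver $i$, and $1\le r\le\min\{K,L\}$,*
$$
I(W;y_i)\lesssim D\qquad\text{and}\qquad H(W_{u_i}\mid Q_i,y_{[r]},U_{r+1},\dots,U_L)\lesssim0 .
$$

Combining the first bound with (4) and Fano's inequality gives
$$
D\gtrsim H(W_{u_i}\mid Q_i)+I(W;y_i\mid Q_i,W_{u_i}). \tag{5}
$$
Drop the last term, average over $u_i$, and use $\sum_pI(W_p;Q_i)\le M_r$. We recover the cut-set bound
$$
1/\mathrm{DoF}\ge1-\mu . \tag{6}
$$
Together with (3), this proves the exact part of Theorem 1.

For the rest of the theorem, put $\Theta(\mu)=L/\mathrm{DoF}$, $\psi(\mu)=L/d$, and $J=\min\{K,N\}$. For integers $L<s\le J$ and $0\le\ell\le s-L$, define the *corner point*
$$
\mu_{s,\ell}=\frac{N-\ell}{Ns},\qquad \theta_{s,\ell}=\frac{s-1}{2}+\frac{(L+\ell)(L+\ell-1)}{2s}.
$$

**Lemma 4.** *Let $A$ be real with $L<A\le J$, and let $s=\lceil A\rceil$. There is an $\ell\in\{0,\dots,s-L\}$ such that, for all $\mu$,*
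$$
\Theta(\mu)\ge A-(A-\theta_{s,\ell})\,\mu/\mu_{s,\ell}.
$$

**Lemma 5.** *Every corner point satisfies $\psi(\mu_{s,\ell})\le c\,\theta_{s,\ell}$, with $c$ as in Theorem 1.*

Lemma 4 is proved at the end of this section and Lemma 5 in Appendix B.

*Proof of the converse in Theorem 1.* The function $\psi/c$ is convex and continuous, so it is the supremum of the affine functions below it. Let $A-B\mu$ be one of these. It suffices to show that $\Theta(\mu)\ge A-B\mu$.

Suppose first that $A\le L$. Since $\psi(1)=0$, we have $B\ge A$. Hence $A-B\mu\le L(1-\mu)\le\Theta(\mu)$ by (6).

Suppose next that $A>L$. Since $A\le\psi(0)/c\le(L-1+J)/2$, we have $A<J$, and Lemma 4 applies. The line in that lemma passes through $(0,A)$ and $(\mu_{s,\ell},\theta_{s,\ell})$. By Lemma 5, $A-B\mu_{s,\ell}\le\theta_{s,\ell}$. Thus $A-B\mu$ lies below that line for all $\mu\ge0$. ∎

*Proof of Lemma 4.* Let $m=s-L$, so that $1\le m\le\min\{K-L,N-1\}$. Receivers $1,\dots,L$ all request $W_1$, and receiver $L+k$ requests $W_{k+1}$ for $k\in[m]$. Put $Y=y_{[L]}$ and $V_k=(Q_{[L+k]},W_{[k+1]})$.

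Summing (5) over $i\in[L]$, and using (4) and subadditivity, we get
$$
LD\gtrsim\sum_{i=1}^LH(W_1\mid Q_i)+I(W;Y\mid V_0).
$$
By (4) and Lemma 3 with $r=L$, for each $k\in[m]$,
$$
I(W;Y\mid V_{k-1})\ge I(W;Y\mid Q_{[L+k]},W_{[k]})\gtrsim H(W_{k+1}\mid Q_{[L+k]},W_{[k]})+I(W;Y\mid V_k).
$$
Therefore
$$
LD\gtrsim\sum_{i=1}^LH(W_1\mid Q_i)+\sum_{k=1}^mH(W_{k+1}\mid Q_{[L+k]},W_{[k]}). \tag{7}
$$

We average (7) over all orderings of the receivers and files. Let $G(a,b)$ be the average entropy of $a$ receiver caches given $b$ files, and let $\Delta(a,b)=G(a,b)-G(a,b+1)$. This is the average information that $a$ caches hold about one more file, given $b$ files.

Because the files are independent, $\Delta(a,b)$ is nondecreasing in $b$. Since $G(a,N)=0$, it follows that $(N-b)\Delta(a,b)\le G(a,b)$. By Han's inequality [15, Theorem 17.6.1], $G(a,b)/a$ is nonincreasing in $a$.

Set $a_0=1$ and $a_k=L+k$ for $k\ge1$. Define $v_k=\Delta(a_k,k)/a_k\ge0$ and $\zeta_k=G(a_k,k)/a_k$. The preceding facts give
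$$
\zeta_0\le M_r,\qquad v_k\le\frac{\zeta_k}{N-k},\qquad \zeta_{k+1}\le\zeta_k-v_k . \tag{8}
$$
The last term of (7) is nonnegative, so we may multiply it by $\alpha=A-s+1\in(0,1]$. The averaged inequality becomes
$$
LD\gtrsim A-\sum_{k=0}^mw_kv_k,\qquad w_k=L+k\ \ (k<m),\qquad w_m=\alpha s . \tag{9}
$$

Define $c_{m+1}=0$ and $c_k=c_{k+1}+(w_k-c_{k+1})^+/(N-k)$. Backward induction using (8) shows that
$$
\sum_{k'=k}^mw_{k'}v_{k'}\le w_kv_k+c_{k+1}(\zeta_k-v_k)\le c_k\zeta_k .
$$
The sum in (9) is thus at most $c_0M_r$.

Let $\ell$ be the smallest index with $w_\ell>c_{\ell+1}$. It exists because $w_m>0$, and $c_0=c_\ell$. For $\ell\le k<m$ we have $w_k\ge w_\ell>c_{\ell+1}\ge c_{k+1}$. Hence $(N-k)c_k=(N-k-1)c_{k+1}+w_k$ for all $\ell\le k\le m$. Telescoping gives
$$
(N-\ell)c_0=\sum_{k=\ell}^mw_k=\frac{s(s+1)-(L+\ell)(L+\ell-1)}2-(s-A)s=s\,(A-\theta_{s,\ell}).
$$
So $c_0M_r=(A-\theta_{s,\ell})\mu/\mu_{s,\ell}$, and (9) proves the lemma. ∎

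## VII. An Alternative Strategy at the Transmitters

So far, the receivers have stored footprints. With slightly more memory, the transmitters can instead encode the packets so that their footprints vanish.

**Theorem 3.** *Let $1\le g\le\min\{K_t,K_r\}$ be an integer. If $M_t\ge N/(K_t-g+1)$, then*
$$
\mathrm{DoF}\ge\frac{g}{K_r(1-\mu)} .
$$
*In particular, $\mathrm{DoF}=1/(1-\mu)$ if $K_r\le K_t$ and $M_t\ge N/(K_t-K_r+1)$. Conversely, if $2\le K_r\le K_t$, $M_r=0$, and $M_t<(N-1)/(K_t-K_r+1)$, then $\mathrm{DoF}<1$.*

For comparison, uncoded placement needs $M_t\ge K_rN/K_t$ to reach $\mathrm{DoF}=1$ when $M_r=0$ and $N\ge K_r$ [9, Corollary 1]. When $K_t=2K_r$, this is half of the library at each transmitter, whereas Theorem 3 needs a fraction $1/(K_r+1)$.

The converse part uses the following version, for arbitrary placement, of the bound in [7].

**Lemma 6.** *Let $M_r=0$, $N\ge2$, $1\le r\le\min\{K,L\}$, and $m=\min\{K-r,N-1\}$. Then*
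$$
\frac1{\mathrm{DoF}}\ge1+\frac mr\left(1-\frac{(L-r)M_t}{N-1}\right).
$$

*Proof.* Let the first $r$ receivers request $W_1$, and let the next $m$ request a set $\mathcal B$ of $m$ other files. Put $U=(U_{r+1},\dots,U_L)$. By (4), (5), and Lemma 3,
$$
rD\gtrsim r+I(W;y_{[r]}\mid W_1,U)\gtrsim r+H(W_{\mathcal B}\mid W_1,U).
$$
By Han's inequality, the average of the last term over $\mathcal B$ is at least $\frac m{N-1}H(W\mid W_1,U)$. Finally, $H(W\mid W_1,U)\ge N-1-(L-r)M_t$. ∎

*Proof of Theorem 3.* The converse statement is Lemma 6 with $r=K-1$, and the exact value follows from the lower bound and (6). For the lower bound, memory sharing with the point $\mu=1$ lets us assume $M_r=0$.

Let $\rho=L-g+1$. Let $\Xi=[\Xi_0\ \ \Xi_1]$ be a $(g-1)\times L$ matrix of indeterminates, where $\Xi_0$ is square. A data packet is now a column $C=(C_1,\dots,C_\rho)$ of polynomials in $\Xi$, with degrees and coefficients bounded as in Section IV-A. We encode it as
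$$
P=\begin{pmatrix}-\operatorname{adj}(\Xi_0)\,\Xi_1C\\ \det(\Xi_0)\,C\end{pmatrix},\qquad\text{so that}\qquad \Xi P=0 .
$$
For $g=1$, this means $P=C$. Files are turned into strings of data packets by an outer code as in Lemma 2, and transmitter $j$ stores $P_j$ for every packet.

By Cramer's rule, the entries of $\operatorname{adj}(\Xi_0)\Xi_1$ are minors of $\Xi$ up to sign. Each $P_j$ thus has degree at most $n$ in each variable and integer coefficients of magnitude at most $\rho(g-1)!\,q$. The stored fraction of the library therefore tends to $1/\rho$ as $q,n\to\infty$ and $\varepsilon\to0$.

To serve a set $\mathcal S$ of $g$ receivers, let $H_{-k}$ consist of the rows of $H$ indexed by $\mathcal S\setminus\{k\}$. Transmitter $j$ sends $\sum_{k\in\mathcal S}P^k_j(H_{-k})$, scaled by a common factor as in Section V.

For distinct $i,k\in\mathcal S$, the vector $h_i$ is a row of $H_{-k}$. Since $\Xi P^k=0$, packet $k$ causes no interference at receiver $i$. That receiver observes $\sum_jh_{ij}P^i_j(H_{-i})$ in noise. The coefficient of the variable $h_{i,g-1+e}$ in this expression is $\det(\Xi_0)C^i_e$, evaluated at $H_{-i}$. The data symbols thus multiply linearly independent polynomials. As in Section V, each of the $g$ receivers decodes one symbol per slot.

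Time sharing over all sets $\mathcal S$ gives $\mathrm{DoF}\ge g/K$ for every $M_t>N/\rho$. It remains to treat $M_t=N/\rho$. For $g=1$, the transmitters can store the pieces uncoded, as in Lemma 2, so $M_t=N/L$ suffices. For $g\ge2$, serve an arbitrarily small fraction of each file by the scheme for $g=1$. Since $N/L<N/\rho$, this frees the required memory. ∎

*Proof of Proposition 1.* The first claim is Theorem 3 with $g=L$. For the second, Lemma 6 with $r=1$, $m=L-1$, and $M_t=L$ gives $1/\mathrm{DoF}\ge1+\frac{L-1}{L+1}=\frac{2L}{L+1}$. ∎

## VIII. Discussion

We have determined the DoF exactly for $M_r\ge N/K_t$. For $N\ge K_r$, we have also found the best constant attainable by an approximation that does not depend on $M_t$.

For $N<K_r$ we do not reach the constant $2$. In the special case $K_t=1$, Lemma 4 reduces to [10, Theorem 2]. There the factor $2.00884$ of [10], which uses a delivery scheme adapted to repeated demands, remains better than our $17/8$. Obtaining $2$ for all parameters would therefore also require progress on the broadcast problem.

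Like other asymptotic alignment schemes, ours needs very long blocks, and its behavior at finite SNR is open. It would also be interesting to remove the per-file restriction from Theorem 2 and to treat the regime $N-M_r\le K_tM_t<N$.

## Appendix A: Proof of Lemma 3

In this appendix, information quantities are not divided by $F$. Let $p_\tau$ be the conditional expectation of $\sum_jx_j(\tau)^2$ given the channel, so that $\sum_\tau p_\tau\le TL\,\mathsf{SNR}$. Given the channel, the variance of $y_i(\tau)$ is at most $(1+\|h_i(\tau)\|^2)(1+p_\tau)$. The Gaussian entropy bound and Jensen's inequality give
$$
I(W;y_i)\le\frac12\sum_\tau\mathbb E\bigl[\log(1+\|h_i(\tau)\|^2)+\log(1+p_\tau)\bigr]\le T\Bigl(\frac12\log\mathsf{SNR}+O(1)\Bigr). \tag{10}
$$
This is the first claim.

For $i\le r$, the second claim is Fano's inequality. Let $i>r$ and $V=(Q_i,y_{[r]},U_{r+1},\dots,U_L)$. Then
$$
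H(W_{u_i}\mid V)\le H(W_{u_i}\mid Q_i,y_i)+I(W;y_i\mid V).
$$
Fano's inequality handles the first term. The second equals $h(y_i\mid V)-h(z_i)$.

The leading $r\times r$ submatrix of $H(\tau)$ is almost surely invertible. Hence there is a vector $e(\tau)$, depending only on $H(\tau)$, such that
$$
y_i(\tau)-e(\tau)^{\top}y_{[r]}(\tau)=z_i(\tau)-e(\tau)^{\top}z_{[r]}(\tau)+\text{a linear combination of }x_{r+1}(\tau),\dots,x_L(\tau).
$$
The last term is determined by $V$ and the channel. Slot $\tau$ therefore contributes at most $\frac12\log(1+\|e(\tau)\|^2)$.

Fix $\beta$ and let $\pi=\mathbb P(\|e(\tau)\|>\beta)$. Use the last bound when $\|e(\tau)\|\le\beta$, and the bound in (10) otherwise. By Jensen's inequality,
$$
I(W;y_i\mid V)\le\frac T2\Bigl[\log(1+\beta^2)+\pi\log\bigl(1+L\,\mathsf{SNR}/\pi\bigr)+O(1)\Bigr].
$$
After division by $F$, this is asymptotically at most $\pi D$. Since $D$ is bounded and $\pi\to0$ as $\beta\to\infty$, the claim follows. ∎

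## Appendix B: Proof of Lemma 5

Write $a=L+\ell$, $\nu=N-\ell\ge1$, $\mu=\nu/(Ns)$, and $\theta=\theta_{s,\ell}$. Then $2\theta=s-1+a(a-1)/s$. Note that $s\ge2$, $N>L$, and $\mu\le1/s<1/L$.

### The case $N\ge K$

By (2), $\psi(\mu)\le1/\mu-1=s-1+s\ell/\nu$. This is at most $2\theta$ unless $s^2\ell>\nu a(a-1)$, which we now assume. In particular, $\ell\ge1$. Since
$$
a(a-1)-(4L-2)\ell=(\ell-L)(\ell-L+1)\ge0,
$$
we obtain $\nu<s^2/(4L-2)$, and hence
$$
(L-1)\nu\le s^2/4 . \tag{11}
$$

We now use (1), which gives $\psi(\kappa/K)\le L-2+(K+1)/(\kappa+1)$. For an integer $k\ge1$ and $x\in[k,k+1]$, the chord of $1/x$ satisfies
$$
\frac{2k+1-x}{k(k+1)}\le\frac1{x-1/4},
$$
because $(2k+1-x)(x-\frac14)\le(k+\frac38)^2\le k(k+1)$. Taking $x=K\mu+1$ yields
$$
\psi(\mu)\le L-2+\frac{K+1}{K\mu+3/4}\le L-2+\frac{N+1}{N\mu+3/4}=L-2+s-\frac{s(3s/4-\ell-1)}{\nu+3s/4}.
$$
The second inequality uses $K\le N$ and $\mu<3/4$. Consequently,
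$$
\begin{aligned}
\Bigl(\nu+\frac{3s}4\Bigr)\bigl(2\theta-\psi(\mu)\bigr)
&\ge\frac34a(a-1)-(L-1)\Bigl(\nu+\frac{3s}4\Bigr)+\frac34s^2-s(\ell+1)\\
&\ge\frac34\bigl(s^2+a(a-1)\bigr)-sa-(L-1)\nu\\
&=\frac{(s-a)^2}2+\frac{a(a-3)}4+\Bigl(\frac{s^2}4-(L-1)\nu\Bigr).
\end{aligned}
$$
If $L\ge2$, then $a\ge3$, and all three terms are nonnegative by (11). If $L=1$, the second term is at least $-1/2$ and the third is at least $1$. Thus $\psi(\mu)\le2\theta$.

### The general case

Let $\lambda=\min\{1/\mu,(N+L)/2\}$, so that $L\le\lambda\le N$. We claim that
$$
\psi(\mu)\le2\lambda-1-\lambda^2\mu .
$$
If $\lambda=1/\mu$, this is (2). Otherwise, it follows by convexity from $\psi(0)\le N+L-1=2\lambda-1$ and $\psi(1/\lambda)\le\lambda-1$.

Substituting $\mu=(1-\ell/N)/s$ and using $\lambda^2/N\le\lambda(N+L)/(2N)\le(\lambda+L)/2$, we get
$$
s\,\psi(\mu)\le s(s-1)-(s-\lambda)^2+\frac{(\lambda+L)\ell}2 . \tag{12}
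$$
On the other hand, $s(s-1)\ge(s-1)^2$ and $a(a-1)\ge\ell^2+L\ell$. The Cauchy–Schwarz and arithmetic–geometric mean inequalities then give
$$
\begin{aligned}
(s-\lambda)^2+\frac{s(s-1)}{16}+\frac{17}{16}a(a-1)
&\ge\frac{(\lambda-1)^2}{17}+\frac{17}{16}\ell^2+L\ell\\
&\ge\frac{(\lambda-1)\ell}2+L\ell\ \ge\ \frac{(\lambda+L)\ell}2 .
\end{aligned}
$$
With (12), this yields $s\,\psi(\mu)\le\frac{17}{16}\bigl(s(s-1)+a(a-1)\bigr)=\frac{17}8s\theta$. ∎

## Appendix C: Proof of Theorem 2

The lower bound follows from Lemma 2 and memory sharing with $\mu=1$. By (6), it remains to show that $LD\gtrsim K(1-\mu)/(K\mu+1)$, and we may assume $K>L$. We adapt the argument behind [10, Theorem 4].

Fix $n\in[K-1]$ and let $b=K-n$. Label the receivers $-n,\dots,b-1$, and label $b+1\le N$ of the files $W_0,\dots,W_b$. Let $V$ consist of all files other than $W_1,\dots,W_b$.

For $e\in[n]$, consider the demand in which receiver $i$ requests $W_{i+e}$ if $1\le i+e\le b$, and $W_0$ otherwise. Let $Y_e$ be the outputs of $L$ fixed receivers under this demand, with independent noise for different $e$. Put $Y^e=(Y_1,\dots,Y_e)$.

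For $p\in[b]$ and $i=p-e$, Lemma 3 gives $H(W_p\mid Q_i,Y_e)\lesssim0$. Hence
$$
H(W_p\mid Y^e,W_{[p-1]},V)\lesssim H(Q_i\mid Y^{e-1},W_{[p-1]},V)-H(Q_i\mid Y^e,W_{[p]},V).
$$
Sum this over $e\in[n]$ and $p\in[b]$. The left side becomes $nb-\sum_eI(W;Y^e\mid V)$. For each fixed $i$, the right side telescopes. Its sum is at most $H(Q_i\mid W_{[i]},V)$ if $i\ge0$, and at most $H(Q_i\mid Y^{-i},V)$ if $i<0$. Using (4), we obtain
$$
nb\lesssim\sum_{i=0}^{b-1}H(Q_i\mid W_{[i]},V)+\sum_{e=1}^n\Bigl[H(Q_{-e}\mid V)+I(W;Y^e\mid Q_{-e},V)\Bigr].
$$

Receiver $-e$ requests $W_0$ in each of the first $e$ demands. By (4), subadditivity, and Lemma 3,
$$
I(W;Y^e\mid Q_{-e},V)\lesssim e\bigl(LD-H(W_0\mid Q_{-e})\bigr).
$$

Now average over all labelings of the files. Under per-file placement, the average entropy of a cache given all but $k$ files is at most $k\mu$. Also, the average of $H(W_0\mid Q_{-e})$ is at least $1-\mu$. Therefore
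$$
nb\lesssim\mu\frac{b(b+1)}2+nb\mu+\frac{n(n+1)}2\,(LD-1+\mu),
$$
which rearranges to
$$
LD\gtrsim\frac{2K-n+1}{n+1}-\frac{K(K+1)}{n(n+1)}\,\mu .
$$
This also holds for $n=K$, by (6). The right side is the chord of the convex function $K(1-\mu)/(K\mu+1)$ over $[\frac{n-1}K,\frac nK]$. Choosing $n$ so that this interval contains $\mu$ completes the proof. ∎
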